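\documentclass[letterpaper,12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cls}{\mathsf}
\newcommand{\reg}{\mathsf}
\newcommand{\hilb}{\mathcal}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Short Quantum Games Directly from\\ Quantum Interactive Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Gutoski and Watrous that every
language in $\cls{QIP}$ has a short quantum game with exponentially small error.
The proof starts from the definition of $\cls{QIP}$, with any polynomial number
of messages and two-sided error.
It needs no complete problem, no parallelization or parallel repetition theorem,
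and no use of the fidelity, the trace norm, or the diamond norm.
The key step applies the function $z/(1+z)$ to the Lagrange multipliers that
certify the soundness of a proof system, which turns them into measurements for
the no-prover.
\end{abstract}

%=============================================================================%

\section{Introduction} \label{sec:intro}

A \emph{short quantum game} is a contest between two all-powerful provers,
judged by a polynomial-time quantum verifier.
The \emph{yes-prover}, who wants an input $x$ accepted, sends one message to the
verifier.
The verifier then puts one question to the \emph{no-prover}, who wants $x$
rejected, and reaches a verdict after hearing the answer.
Gutoski and Watrous~\cite{GW05} introduced these games and proved that they
can simulate arbitrary quantum interactive proof systems with exponentially small
error: $\cls{QIP}\subseteq\cls{SQG}$.

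Their proof has three parts.
The first is the $\cls{QIP}$-completeness of the \textsc{close-images} problem
\cite{KW00,RW05}, which rests on three transformations of Kitaev and Watrous:
to perfect completeness, to three messages, and to exponentially small soundness
error.
The second is a theorem on distinguishing convex sets of states, which is
connected to \textsc{close-images} by the Fuchs--van de Graaf inequalities.
The third is an error reduction for games, based on the multiplicativity of the
diamond norm.
Jain~\cite{Jain05} gave a short minimax proof of a version of the second part,
which leaves the other two in place.

A different route has recently opened.
We have $\cls{QIP}=\cls{PSPACE}$~\cite{JJUW11}, and Liu~\cite{Liu26} has shown
that $\cls{PSPACE}$ has two-message quantum interactive proofs.
The no-prover can therefore prove membership in the complement of the language
while the yes-prover is ignored.
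This route passes through both a polynomial-space algorithm for $\cls{QIP}$ and
the arithmetization of quantified Boolean formulas.

The proof in this paper uses none of these results.
The yes-prover sends a snapshot of the original verifier's qubits from each
round, and the no-prover tries to show that two consecutive snapshots do not
fit together.
The standard multipliers that certify soundness tell him what to look for, but
they may have enormous norm, so they are not measurements.
Replacing each multiplier $Z$ by $Z(I+Z)^{-1}$ repairs this and preserves the
inequalities between them.
Soundness of the game is then a telescoping sum.
Beyond basic linear algebra and calculus, we assume only the unitary equivalence
of purifications and Hoeffding's inequality.

Most of the ingredients have been used before.
Spot-checking a list of snapshots is the idea behind the parallelization in
Ref.~\cite{KW00}, and asking the no-prover which of two states he was given is
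the test of Ref.~\cite{GW05}.
The consistency conditions and their multipliers are due to
Kitaev~\cite{Kitaev02}; see also Ref.~\cite{VW16}.
So is the idea of applying operator monotone functions such as $z/(1+z)$ to the
multipliers, which underlies the formalism for coin flipping presented by
Mochon~\cite{Mochon07}.
The closest relative of our Theorem~\ref{thm:detect} is the rounding theorem of
Gutoski and Wu~\cite{GutoskiWu13}, which controls inconsistent snapshots by means
of the Bures angle in order to obtain a $\cls{PSPACE}$ algorithm.
Our contribution is the observation that the transformed multipliers are
themselves a strategy for the no-prover, and the direct proof that results.

Section~\ref{sec:defs} fixes the definitions, and Section~\ref{sec:detect}
constructs the no-prover's measurements.
The game appears in Section~\ref{sec:game}, and its error is reduced in
Section~\ref{sec:error}.
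Section~\ref{sec:conclusion} closes with two questions.

%=============================================================================%

\section{Definitions} \label{sec:defs}

We write $\mathit{poly}$ for the set of positive integer-valued functions that
are polynomially bounded and computable in polynomial time.
For Hermitian operators, $\ip{A}{B}=\tr(AB)$, and $A\geq B$ means that $A-B$ is
positive semidefinite.
Provers may perform arbitrary quantum operations, and all qubits start in the
state $\ket{0}$.

On input $x$, the verifier of a \emph{quantum interactive proof system} is a
sequence of unitary circuits $U_1,\dots,U_m$, generated from $x$ in polynomial
time.
They act on $\hilb{V}\otimes\hilb{M}$, where $\hilb{V}$ corresponds to the
verifier's private qubits and $\hilb{M}$ to the message qubits.
Before each $U_j$, the prover acts on $\hilb{M}$ and a private space of his own.
After $U_m$ the verifier measures a private output qubit, and $\Pi$ denotes the
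projection on $\hilb{V}$ that signifies acceptance.
A language $L$ is in $\cls{QIP}$ if it has a verifier that accepts some prover
with probability at least $2/3$ when $x\in L$, and accepts every prover with
probability at most $1/3$ when $x\notin L$.
Letting the prover move first is no restriction, as the verifier can swap the
first message for fresh qubits and ignore it.
By appending identity circuits, we also assume that $m+1$ is a power of two.

A short quantum game consists of three messages: yes-prover to verifier, verifier
to no-prover, and no-prover to verifier.
The verifier's circuits are again generated in polynomial time.
The game \emph{decides $L$ with error $\varepsilon$} if
\begin{enumerate}
\item for $x\in L$, some yes-prover is such that every no-prover achieves
rejection with probability at most $\varepsilon(|x|)$; and
\item for $x\notin L$, some no-prover is such that every yes-prover achieves
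acceptance with probability at most $\varepsilon(|x|)$.
\end{enumerate}
As in Ref.~\cite{GW05}, $\cls{SQG}$ is the class of languages that are decided by
such games with error $2^{-p}$ for every $p\in\mathit{poly}$.

%=============================================================================%

\section{Detecting Inconsistent Snapshots} \label{sec:detect}

Fix an input and a verifier $U_1,\dots,U_m$.
A \emph{transcript} is any list $\rho=(\rho_1,\dots,\rho_m)$ of density operators
on $\hilb{V}\otimes\hilb{M}$.
We regard $\rho_j$ as a claim about the state just before $U_j$ is applied.
Define
\[
\sigma_0=\ket{0}\bra{0},\qquad
\sigma_j=\tr_{\hilb{M}}\bigl(U_j\rho_jU_j^\dagger\bigr),\qquad
\tau_{j-1}=\tr_{\hilb{M}}(\rho_j)\qquad(1\leq j\leq m).
\]
Thus $\sigma_j$ and $\tau_j$ are the claimed states of the verifier's private
qubits before and after one move of the prover.
The transcript is \emph{consistent} if $\sigma_j=\tau_j$ for $0\leq j<m$.
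Its \emph{value} is $a(\rho)=\ip{\Pi}{\sigma_m}$.

\begin{fact}[Kitaev] \label{fact:transcript}
The acceptance probabilities that provers can achieve are exactly the values of
consistent transcripts.
\end{fact}

\begin{proof}
The true states in an interaction form a consistent transcript, because the
prover does not touch $\hilb{V}$.
Conversely, given a consistent transcript, choose purifications
$\psi_j\in\hilb{V}\otimes\hilb{M}\otimes\hilb{P}$ of the states $\rho_j$, and put
$\phi_0=\ket{0}$ and $\phi_j=U_j\psi_j$.
The vectors $\phi_{j-1}$ and $\psi_j$ have the same reduced state
$\sigma_{j-1}=\tau_{j-1}$ on $\hilb{V}$.
By the unitary equivalence of purifications~\cite{NC00}, some unitary on
$\hilb{M}\otimes\hilb{P}$ maps the first to the second.
The prover who applies these unitaries in turn produces the final state $\phi_m$,
and is accepted with probability $a(\rho)$.
\end{proof}

On a no-instance, then, a transcript of high value must be inconsistent.
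The next theorem provides one list of measurements that exposes all such
transcripts.

\begin{theorem} \label{thm:detect}
Suppose that no prover is accepted with probability greater than $1/3$.
Then there are operators $0\leq E_j\leq I$ on $\hilb{V}$ such that every
transcript $\rho$ satisfies
\[
\sum_{j=0}^{m-1}\ip{E_j}{\tau_j-\sigma_j}\;\geq\;\frac{a(\rho)}{2}-\frac{3}{10}.
\]
\end{theorem}

\begin{proof}
We first find positive semidefinite operators $Z_0,\dots,Z_m$ on $\hilb{V}$ with
\begin{equation} \label{eq:dual}
Z_m=\Pi,\qquad
Z_{j-1}\otimes I\geq U_j^\dagger(Z_j\otimes I)U_j\quad(1\leq j\leq m),\qquad
\bra{0}Z_0\ket{0}\leq\frac37 .
\end{equation}
These are Kitaev's multipliers, usually obtained from semidefinite programming
duality.
To keep the proof self-contained we use the textbook penalty
argument~\cite{Bertsekas99} instead.

Transcripts form a compact convex set, on which $a(\rho)$ and
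$D(\rho)=(\tau_j-\sigma_j)_{0\leq j<m}$ are affine functions.
Give lists of Hermitian operators the inner product $\sum_j\ip{A_j}{B_j}$ and its
Euclidean norm.
By Fact~\ref{fact:transcript}, $D$ does not vanish on the compact set where
$a\geq 3/7$.
Hence, for a large enough $\lambda>0$, the function $g=a-\lambda\|D\|^2$ is
everywhere less than $3/7$.
Let $\rho^*$ maximize $g$, and put $(Z_0,\dots,Z_{m-1})=Z=2\lambda D(\rho^*)$.
The derivative of $g$ at $\rho^*$ toward any transcript $\rho$ is at most zero,
which says that
\begin{equation} \label{eq:lagrange}
a(\rho)-\ip{Z}{D(\rho)}\;\leq\;a(\rho^*)-\ip{Z}{D(\rho^*)}
\;\leq\;g(\rho^*)\;<\;\frac37 .
\end{equation}
With $Z_m=\Pi$, the left side of \eqref{eq:lagrange} equals
\[
\bra{0}Z_0\ket{0}-\sum_{j=1}^m\ip{S_j}{\rho_j},
\qquad\text{where}\quad
S_j=Z_{j-1}\otimes I-U_j^\dagger(Z_j\otimes I)U_j .
\]
Each $\tau_j-\sigma_j$ is traceless, so we may add multiples of $I$ to
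$Z_{m-1},\dots,Z_0$ without changing this quantity.
Doing so in that order, we make the least eigenvalue of each $S_j$ equal to zero.
Taking each $\rho_j$ in the kernel of $S_j$ now gives $\bra{0}Z_0\ket{0}<3/7$.
This proves \eqref{eq:dual}, and $Z_j\geq0$ follows by downward induction from
$Z_m=\Pi$.

Now comes the key step.
Let
\[
f(z)=\frac{z}{1+z}=1-\frac{1}{1+z}
\qquad\text{and}\qquad E_j=f(Z_j).
\]
Then $0\leq E_j\leq I$ and $E_m=\Pi/2$.
As $f$ is concave and increasing, $\bra{0}E_0\ket{0}\leq f(3/7)=3/10$.
Inversion reverses the order of positive definite operators: if $A\geq B>0$ then
$B^{-1/2}AB^{-1/2}\geq I$, whence $B^{1/2}A^{-1}B^{1/2}\leq I$ and
$A^{-1}\leq B^{-1}$.
So $f$ preserves the order of positive semidefinite operators.
It also commutes with unitary conjugation and with tensoring by $I$, and
therefore \eqref{eq:dual} gives
\[
E_{j-1}\otimes I\geq U_j^\dagger(E_j\otimes I)U_j .
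\]
Taking the inner product with $\rho_j$ yields
$\ip{E_{j-1}}{\tau_{j-1}}\geq\ip{E_j}{\sigma_j}$.
The sum in the theorem is thus at least
\[
\sum_{j=0}^{m-1}\bigl(\ip{E_{j+1}}{\sigma_{j+1}}-\ip{E_j}{\sigma_j}\bigr)
=\ip{E_m}{\sigma_m}-\ip{E_0}{\sigma_0}
\geq\frac{a(\rho)}{2}-\frac{3}{10}. \qedhere
\]
\end{proof}

%=============================================================================%

\section{A Game for Any Quantum Interactive Proof} \label{sec:game}

Let $L\in\cls{QIP}$ have the verifier $U_1,\dots,U_m$ on input $x$.
The verifier of the \emph{basic game} acts as follows, where each register
$\reg{V}_j$ has space $\hilb{V}$ and each $\reg{M}_j$ has space $\hilb{M}$.
\begin{enumerate}
\item Take registers $(\reg{V}_1,\reg{M}_1),\dots,(\reg{V}_m,\reg{M}_m)$ from the
yes-prover, and prepare $\reg{V}_0$ in the state $\ket{0}$.
\item Pick $j\in\{0,\dots,m\}$ uniformly.
If $j\geq1$, apply $U_j$ to $(\reg{V}_j,\reg{M}_j)$.
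\item \emph{Consistency test.}
If $j<m$, pick a uniform secret bit $b$, and send the no-prover $j$ together with
the contents of $\reg{V}_{j+b}$.
Reject if he guesses $b$ correctly, and accept otherwise.
\item \emph{Output test.}
If $j=m$, send the no-prover $j$ with blank qubits and ignore his reply.
Measure the output qubit of $\reg{V}_m$.
Accept if it signifies acceptance, and otherwise reject with probability $1/4$.
\end{enumerate}
Whatever the yes-prover sends, the reduced states $\rho_j$ of the pairs
$(\reg{V}_j,\reg{M}_j)$ form a transcript $\rho$.
In the consistency test the no-prover receives $\sigma_j$ if $b=0$, and $\tau_j$
if $b=1$.
The output test rejects with probability $(1-a(\rho))/4$.

\begin{theorem} \label{thm:game}
Let
\[
\alpha=\frac{m/2+1/12}{m+1}\qquad\text{and}\qquad\beta=\frac{m/2+1/10}{m+1}.
\]
If $x\in L$, some yes-prover limits the rejection probability of the basic game
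to at most $\alpha$.
If $x\notin L$, some no-prover forces it to be at least $\beta$.
\end{theorem}

\begin{proof}
For $x\in L$, the yes-prover sends $\rho_1\otimes\cdots\otimes\rho_m$, where
$\rho$ is a consistent transcript of value at least $2/3$.
Since $\sigma_j=\tau_j$, each of the $m$ consistency tests rejects with
probability exactly $1/2$.
The output test rejects with probability at most $1/12$.

For $x\notin L$, the no-prover answers a question with index $j<m$ by measuring
$\{I-E_j,E_j\}$, with $E_j$ from Theorem~\ref{thm:detect}.
He guesses $b=1$ on the outcome $E_j$, and so is correct with probability
$\frac12+\frac12\ip{E_j}{\tau_j-\sigma_j}$.
The rejection probabilities of the $m+1$ tests therefore add up to at least
\[
\frac m2+\frac12\left(\frac{a(\rho)}{2}-\frac{3}{10}\right)+\frac{1-a(\rho)}{4}
=\frac m2+\frac1{10}. \qedhere
\]
\end{proof}

%=============================================================================%

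\section{Error Reduction} \label{sec:error}

No general repetition theorem is needed to widen this gap.
An honest yes-prover leaves his opponent with no information, and an honest
no-prover turns the game into a fixed measurement on the yes-prover's message.
The latter case is handled as in the standard error reduction for
$\cls{QMA}$~\cite{KSV02}.

\begin{fact}[Hoeffding~\cite{Hoeffding63}] \label{fact:hoeffding}
Let $X$ be the average of $k$ independent $\{0,1\}$-valued random variables, and
let $\delta>0$.
Each of the events $X\geq\mathbb{E}X+\delta$ and $X\leq\mathbb{E}X-\delta$ has
probability at most $e^{-2k\delta^2}$.
\end{fact}

\begin{cor} \label{cor:main}
$\cls{QIP}\subseteq\cls{SQG}$.
\end{cor}

\begin{proof}
Let $L\in\cls{QIP}$ and $p\in\mathit{poly}$, and set
\[
\theta=\frac{m/2+1/11}{m+1},\qquad
\delta=\frac{1}{132(m+1)},\qquad
k=\frac{p(|x|)}{\delta^2},
\]
so that $\alpha+\delta\leq\theta\leq\beta-\delta$.
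The verifier plays $k$ copies of the basic game in parallel, with independent
coins, and rejects if at least $\theta k$ of them reject.
This is a short quantum game with a polynomial-time verifier.%
\footnote{Besides the circuits $U_j$, the verifier uses only fair coins and
classical control, which Hadamard and Toffoli gates provide exactly.
As $p$ is arbitrary, exponentially accurate approximations to these gates serve
equally well.}
The honest prover plays the strategy of Theorem~\ref{thm:game} independently in
each copy.

Suppose $x\in L$, and condition on the $k$ indices $j$.
The no-prover receives a tensor product of states that do not depend on the
secret bits, and that are uncorrelated with the output tests in other copies.
Hence, however he guesses, the results of the consistency tests are independent
fair coins, and are independent of the output tests.
Averaging over the indices, we see that the $k$ copies reject independently, each
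with probability at most $\alpha$.
By Fact~\ref{fact:hoeffding}, the verifier rejects with probability at most
$e^{-2k\delta^2}\leq2^{-p(|x|)}$.

Suppose $x\notin L$.
With the no-prover fixed, each copy is a two-outcome measurement $\{R,I-R\}$ on
its own block of the yes-prover's message, where $R$ signifies rejection.
Theorem~\ref{thm:game} says that $R\geq\beta I$.
All the operators of the joint measurement are diagonal in a product of
eigenbases of $R$, so the statistics are unchanged if the message is first
measured in that basis.
Given any result of this first measurement, the copies reject independently, each
with probability at least $\beta$.
By Fact~\ref{fact:hoeffding}, the verifier accepts with probability at most
$e^{-2k\delta^2}\leq2^{-p(|x|)}$.
\end{proof}

%=============================================================================%

\section{Conclusion} \label{sec:conclusion}

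We have derived $\cls{QIP}\subseteq\cls{SQG}$ from the definitions, using one
inequality about transcripts and one threshold vote.
The argument applies without change to promise problems.
It bypasses, and does not reprove, the general theorems of Ref.~\cite{GW05} on
convex sets of states and on error reduction for arbitrary short games.
Two questions suggest themselves.
\begin{itemize}
\item
Our game uses $O(m^2p)$ copies of the transcript to reach error $2^{-p}$.
How few copies suffice for a simulation of this kind?
\item
Can the bounded operators $E_j$ also shorten the known proofs that
$\cls{QIP}\subseteq\cls{PSPACE}$?
\end{itemize}

%=============================================================================%

\end{document}
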